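\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\ffi{\varphi}
\def\eps{\varepsilon}
\def\C{{\mathbb{C}}}
\def\D{{\mathbb{D}}}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\T{{\mathcal T}}
\def\mm{{\mathfrak m}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{{\left\|{#1}\right\|}}
\newcommand{\scal}[1]{{\left\langle{#1}\right\rangle}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title{Sharp forms of the Umbrella Theorem for orthonormal sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Shapiro's Umbrella Theorem, only finitely many orthonormal functions can be dominated, together with their Fourier transforms, by two given square integrable functions. This paper studies the largest possible number. We prove a bound for all umbrellas in $L^2(\R^d)$ whose constant is optimal, and a Weyl law which gives the exact asymptotic size of the largest orthonormal set under a dilated umbrella.

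We also obtain exact asymptotics in the two examples considered by Jaming and Powell. For power decay the constant is elementary. For Gaussian decay the count by phase space area is too large, and the true constant is a conformal modulus. The proofs use flat systems of chirps, matchings in bipartite graphs, and potential theory.
\end{abstract}

\maketitle

\section{Introduction}

Orthogonality strengthens the uncertainty principle. One function may be fairly well localized in both time and frequency, but many orthogonal functions cannot all be localized in the same place. We are concerned with the case where localization is expressed by pointwise bounds. The Fourier transform is normalized by
$$
\widehat f(\xi)=\int_{\R^d}f(x)e^{-2\pi i x\cdot\xi}\,dx .
$$
Given measurable $\ffi,\psi\geq0$ on $\R^d$, let $N(\ffi,\psi)$ be the supremum of the cardinalities of the orthonormal sets $\{e_n\}\subset L^2(\R^d)$ such that
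\begin{equation}\label{eq:umb}
|e_n|\leq\ffi\quad\hbox{and}\quad|\widehat{e_n}|\leq\psi\qquad\hbox{a.e., for all }n .
\end{equation}
The starting point is the following result of \cite{Sh}, of which a proof is published in \cite{RSST}.

\begin{theorem}[Shapiro's Umbrella Theorem]
If $\ffi,\psi\in L^2(\R)$, then no infinite orthonormal sequence satisfies \eqref{eq:umb}.
\end{theorem}

Jaming and Powell \cite{JP} gave the first bound on $N(\ffi,\psi)$, in terms of spherical codes, and worked it out in two examples. For $\ffi=\psi=C(1+|x|)^{-p}$ their bound is polynomial in $C$ when $p>1$ and exponential in a power of $C$ when $1/2<p\leq1$. For $\ffi=\psi=Ce^{-\pi ax^2}$ it is $\frac{16}{\pi a}\log C+O(1)$.

These estimates were improved by Malinnikova \cite{M}. Write
$$
\T_\ffi(A)=\int_{\R^d\setminus A}\ffi^2,\qquad K_\ffi(\eps)=\inf\{|A|:\ \T_\ffi(A)\leq\eps^2\}.
$$

\begin{theorem}[Malinnikova]\label{th:mal}
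If $\ffi,\psi\in L^2(\R^d)$ and $0<\eps<1/3$, then
$$N(\ffi,\psi)\leq\frac{K_\ffi(\eps)K_\psi(\eps)}{1-3\eps}.$$
\end{theorem}

To our knowledge this is the best general bound available, and no matching lower bounds have been given. Later work has gone in other directions. Orthonormal bases under umbrellas that are not square integrable are constructed in \cite{RSST}. Umbrella theorems for time-frequency representations and for continuous frames appear in \cite{BBO} and \cite{ACM}. Orthonormal functions that are localized in an $L^2$ sense are counted in \cite{AP}.

\subsection*{Overview and main results}
Our purpose is to replace these upper bounds by sharp results.

Section \ref{sec:gen} treats arbitrary umbrellas. Theorem \ref{th:sharp} shows that
$$
N(\ffi,\psi)\leq\frac{K_\ffi(\sin\alpha)K_\psi(\sin\beta)}{\cos^2(\alpha+\beta)}
\qquad(\alpha,\beta>0,\ \alpha+\beta<\pi/2),
$$
and that the constant is optimal for every $\alpha$ and $\beta$. In particular, $1-3\eps$ in Theorem \ref{th:mal} may be replaced by $(1-2\eps^2)^2$, for all $\eps<1/\sqrt2$.

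Section \ref{sec:weyl} contains the main result, which concerns each individual umbrella. Put $\ffi_R(x)=R^{-d/2}\ffi(x/R)$ and
\begin{equation}\label{eq:U}
U(\ffi,\psi)=\inf\frac{|A|\,|B|}{1-\T_\ffi(A)-\T_\psi(B)},
\end{equation}
where $A,B$ range over the sets of finite measure for which the denominator is positive. Theorem \ref{th:weyl} states that
$$
N(\ffi_R,\psi_R)\sim U(\ffi,\psi)R^{2d}\qquad(R\to\infty)
$$
whenever $\ffi,\psi\in L^2(\R^d)$ are lower semicontinuous, have norm larger than one, and are bounded below by some Gaussian. This settles the first example of \cite{JP} for all $p>1/2$. For instance, if $d=1$ and $\ffi=\psi=C/(1+|x|)$, then $N\sim432\,C^4$, whereas Theorem \ref{th:mal} gives about $15820\,C^4$.

Section \ref{sec:gauss} settles the second example, where the answer is of a different nature. By Theorem \ref{th:gauss}, for $d=1$ and $0<a<1$,
$$
N(Ce^{-\pi ax^2},Ce^{-\pi a\xi^2})=\frac4\pi\,\mm(a)\log C+O(\log\log C),
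$$
where $\mm(a)$ is the conformal modulus of an explicit quadrilateral. Theorem \ref{th:mal} and \eqref{eq:U} both lead to $1/a$ in place of $\mm(a)$, and $\mm(a)<1/a$ for every $a$.

\section{The optimal bound for general umbrellas}\label{sec:gen}

\subsection{Sums of two projections}
Let $A,B\subset\R^d$ have finite measure. Define orthogonal projections by $Pf=1_Af$ and $\widehat{Qf}=1_B\widehat f$. The operator $PQ$ has kernel $1_A(x)\widehat{1_B}(y-x)$, so its nonzero singular values $\sigma_j\leq1$ satisfy
\begin{equation}\label{eq:HS}
\sum_j\sigma_j^2=|A|\,|B|.
\end{equation}
This identity is also the basis of Theorem \ref{th:mal}. We combine it with a standard fact about pairs of projections.

\begin{lemma}\label{lem:two}
Let $s,t>0$ and $h(\lambda)=\frac{s+t}2+\sqrt{\frac{(s-t)^2}4+st\lambda}$. There is an orthonormal system $\{w_j\}$ such that, whenever $\norm f_2=1$,
$$
s\norm{Pf}_2^2+t\norm{Qf}_2^2\leq h(0)+\sum_j\bigl(h(\sigma_j^2)-h(0)\bigr)|\scal{f,w_j}|^2 .
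$$
\end{lemma}

\begin{proof}
Define $X:\operatorname{ran}P\oplus\operatorname{ran}Q\to L^2(\R^d)$ by $X(u,v)=\sqrt s\,u+\sqrt t\,v$, so that $XX^*=sP+tQ$. By the singular value decomposition of $PQ$, the operator $X^*X$ is the orthogonal sum of the blocks
$$
\begin{pmatrix}s&\sqrt{st}\,\sigma_j\\ \sqrt{st}\,\sigma_j&t\end{pmatrix}
$$
and of an operator with spectrum in $\{s,t\}$. The $j$th block has one eigenvalue $h(\sigma_j^2)>h(0)=\max(s,t)$, and its other eigenvalue is smaller than $h(0)$. Now $XX^*$ and $X^*X$ are unitarily equivalent off their kernels. Hence the spectral subspace of $sP+tQ$ for $(h(0),\infty)$ has an orthonormal basis of eigenvectors $w_j$ with eigenvalues $h(\sigma_j^2)$, and the lemma follows.
\end{proof}

\subsection{Flat orthonormal systems}
The lower bounds require a box in phase space to be almost filled by orthonormal functions that are almost flat in both time and frequency. Chirps are the classical source of flat functions, see e.g. \cite{Ka}.

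\begin{lemma}\label{lem:flat}
Let $0<\eps<1$. For all large $\Lambda$ there is an orthonormal set of at least $(1-\eps)\Lambda^d$ functions $u\in C_c^\infty((0,1)^d)$ such that
$$
|u|\leq1+\eps,\qquad|\widehat u|\leq(1+\eps)\Lambda^{-d/2},
$$
and, for every $m$,
$$
|\widehat u(\xi)|\leq C_m(\Lambda+|\xi|)^{-m}\qquad\hbox{if }\xi\notin[0,\Lambda]^d .
$$
Here $C_m$ depends only on $m,\eps$ and $d$.
\end{lemma}

\begin{proof}
Taking tensor products, we may assume that $d=1$. Fix $s>1$ and an integer $k\geq1$. Choose $g\in C_c^\infty((0,s))$ with $g\geq0$ and $\sum_{j\in\Z}g(x+j)^2=1$. For $c\geq1$ put $g_c(x)=g(x)e^{\pi icx^2}$. The Fourier transform of $e^{\pi icx^2}$ is $e^{\pi i/4}c^{-1/2}e^{-\pi i\xi^2/c}$, so
\begin{equation}\label{eq:chirp1}
|\widehat{g_c}(\xi)|=c^{-1/2}\Bigl|\int\widehat g(\eta)e^{-\pi i\eta^2/c}e^{2\pi i\eta\xi/c}\,d\eta\Bigr|\leq c^{-1/2}\bigl(1+O(1/c)\bigr).
\end{equation}
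In the last step we used $|e^{-\pi i\eta^2/c}-1|\leq\pi\eta^2/c$ and $g\leq1$. If $\xi\notin(0,sc)$, then $|cx-\xi|$ is at least a constant times $c+|\xi|$ on the support of $g$. Repeated integration by parts gives
\begin{equation}\label{eq:chirp2}
\widehat{g_c}(\xi)=O\bigl((c+|\xi|)^{-m}\bigr),\qquad\xi\notin(0,sc).
\end{equation}

Let $q=\lfloor\Lambda/(k(k+1)s)\rfloor$ and $c=q/s$. The functions $v_{j,n}(x)=g_c(x-js)e^{2\pi inx}$, $j,n\in\Z$, are orthonormal, and $|\widehat{v_{j,n}}(\xi)|=|\widehat{g_c}(\xi-n)|$. For integers $0\leq r<q$ and $0\leq l,t<k$ define
$$
w_{r,l,t}=k^{-1/2}\sum_{j=0}^{k-1}e^{2\pi ijt/k}\,v_{j,n_j},\qquad n_j=r+q\cdot\bigl((j+l)\bmod k\bigr).
$$
Different pairs $(r,l)$ use disjoint sets of functions $v_{j,n}$, so these $k^2q$ functions are orthonormal. The terms of each sum have disjoint supports in $(0,ks)$, whence $|w_{r,l,t}|\leq k^{-1/2}$. The intervals $(n_j,n_j+q)$ are disjoint too, and lie in $[0,(k+1)q]$. By \eqref{eq:chirp1} and \eqref{eq:chirp2},
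$$|\widehat{w_{r,l,t}}|\leq(kc)^{-1/2}\bigl(1+O(1/q)\bigr),$$
and $\widehat{w_{r,l,t}}(\xi)=O((q+|\xi|)^{-m})$ outside $[0,(k+1)q]$.

The functions $u(x)=(ks)^{1/2}w_{r,l,t}(ksx)$ therefore satisfy $|u|\leq s^{1/2}$ and $|\widehat u|\leq(k^2q)^{-1/2}(1+O(1/q))$, and have the required decay outside $[0,\Lambda]$. Since $k^2q/\Lambda\to k/((k+1)s)$, it suffices to take $s$ close to $1$ and $k$ large.
\end{proof}

\subsection{The Sharp Umbrella Theorem}
For a single function, the inequality below follows from the angle inequality of Landau and Pollak \cite{LP} and from \eqref{eq:HS}.

\begin{theorem}[Sharp Umbrella Theorem]\label{th:sharp}
Let $\alpha,\beta>0$ with $\alpha+\beta<\pi/2$. If $\T_\ffi(A)\leq\sin^2\alpha$ and $\T_\psi(B)\leq\sin^2\beta$, then
\begin{equation}\label{eq:sharp}
N(\ffi,\psi)\leq\frac{|A|\,|B|}{\cos^2(\alpha+\beta)} .
\end{equation}
Moreover, for all such $\alpha,\beta$ and every $\eps>0$ there are $\ffi,\psi\in L^2(\R^d)$ and sets $A,B$ satisfying these hypotheses, with $|A||B|$ finite and arbitrarily large, for which $N(\ffi,\psi)$ is at least $1-\eps$ times the right hand side.
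\end{theorem}

\begin{proof}
We may assume that $A$ and $B$ have finite measure. Apply Lemma \ref{lem:two} with $s=\sin2\beta$ and $t=\sin2\alpha$, and let $\theta=\alpha+\beta$. The identity $s^2+t^2+2st\cos2\theta=\sin^22\theta$ gives
$$
h(\cos^2\theta)=\tfrac12(s+t+\sin2\theta)=s\cos^2\alpha+t\cos^2\beta .
$$
Let $e_1,\ldots,e_N$ be orthonormal and satisfy \eqref{eq:umb}. Then $\norm{Pe_n}_2\geq\cos\alpha$ and $\norm{Qe_n}_2\geq\cos\beta$. As $h$ is concave, Lemma \ref{lem:two} and Jensen's inequality yield
$$
h(\cos^2\theta)\leq s\norm{Pe_n}_2^2+t\norm{Qe_n}_2^2\leq h\Bigl(\sum_j\sigma_j^2|\scal{e_n,w_j}|^2\Bigr).
$$
Since $h$ is strictly increasing,
\begin{equation}\label{eq:each}
\cos^2\theta\leq\sum_j\sigma_j^2|\scal{e_n,w_j}|^2 .
\end{equation}
Summing over $n$ and using Bessel's inequality and \eqref{eq:HS}, we obtain \eqref{eq:sharp}.

For the second part, take $0<\alpha'<\alpha$ and $0<\beta'<\beta$, and let $\theta'=\alpha'+\beta'$. Let $E$ be the set of $\xi\in\R^d$ whose first coordinate has fractional part less than $\cos^2\theta'$, and put
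$$
\mu(\xi)=\frac{\cos\beta'}{\cos\theta'}1_E(\xi)+\frac{\sin\beta'}{\sin\theta'}1_{\R^d\setminus E}(\xi)=\sum_{k\in\Z^d}c_ke^{-2\pi ik\cdot\xi}.
$$
Then $\sum|c_k|^2=1$ and $c_0=\cos\beta'\cos\theta'+\sin\beta'\sin\theta'=\cos\alpha'$. Let $\{u_n\}$ be given by Lemma \ref{lem:flat} with a small parameter $\delta$ and a large integer $\Lambda$. The functions $e_n=\sum_kc_ku_n(\cdot-k)$ are orthonormal, and $\widehat{e_n}=\mu\widehat{u_n}$. They satisfy \eqref{eq:umb} with
$$
\ffi=(1+\delta)\sum_k|c_k|1_{k+[0,1)^d},\qquad\psi=\mu\,\max_n|\widehat{u_n}| .
$$
For $A=[0,1)^d$ and $B=E\cap[0,\Lambda]^d$ we have $|A||B|=\Lambda^d\cos^2\theta'$ and
$$
\T_\ffi(A)=(1+\delta)^2\sin^2\alpha',\qquad\T_\psi(B)\leq(1+\delta)^2\sin^2\beta'+o(1)\quad(\Lambda\to\infty).
$$
So the hypotheses hold if $\delta$ is small and $\Lambda$ is large, while $N(\ffi,\psi)\geq(1-\delta)|A||B|/\cos^2\theta'$. It remains to take $\theta'$ close to $\theta$.
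\end{proof}

\subsection{An extension to Riesz sequences}
The same proof applies to Riesz sequences, without the assumption of near orthonormality made in \cite{JP}.

\begin{corollary}
Suppose that $x_1,\ldots,x_N$ satisfy the bounds \eqref{eq:umb} and that $c_1\sum|a_n|^2\leq\norm{\sum a_nx_n}_2^2\leq c_2\sum|a_n|^2$ for all scalars $a_n$, where $c_1>0$. If $\alpha,\beta$ are as above, $\T_\ffi(A)\leq c_1\sin^2\alpha$ and $\T_\psi(B)\leq c_1\sin^2\beta$, then
$$N\cos^2(\alpha+\beta)\leq(c_2/c_1)|A||B|.$$
\end{corollary}

\begin{proof}
The vectors $e_n=x_n/\norm{x_n}_2$ satisfy \eqref{eq:each}, and $\sum_n|\scal{e_n,w_j}|^2\leq c_2/c_1$.
\end{proof}

\section{A Weyl law for umbrellas}\label{sec:weyl}

In this section we cut phase space into boxes, fill each box by means of Lemma \ref{lem:flat}, and add up functions taken from boxes that overlap neither in time nor in frequency. The choice of boxes is a matching problem, and \eqref{eq:U} arises as its minimum cut.

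\subsection{Matchings in bipartite graphs}
We use two classical results, see \cite{Di}. In a network with integer capacities there is an integer flow whose value is the minimal capacity of a cut. By K\"onig's theorem, the edges of a bipartite multigraph with degrees at most $D$ can be partitioned into $D$ matchings. The condition in the next lemma is of the type introduced by Gale \cite{Ga}.

\begin{lemma}\label{lem:match}
Let $D,L\geq1$ be integers. Consider a finite bipartite multigraph with vertex classes $\mathcal I,\mathcal J$, and let $M(X,Y)$ be the number of edges between $X\subset\mathcal I$ and $Y\subset\mathcal J$. If
\begin{equation}\label{eq:cut}
M(X,Y)+D\,\#(\mathcal I\setminus X)+D\,\#(\mathcal J\setminus Y)\geq DL
\end{equation}
for all $X,Y$, then there are $D$ edge-disjoint matchings with exactly $L$ edges each.
\end{lemma}

\begin{proof}
Direct the edges from $\mathcal I$ to $\mathcal J$ and give them capacity $1$. Join a source to each vertex of $\mathcal I$, and each vertex of $\mathcal J$ to a sink, with capacity $D$. The capacities of the cuts are the left hand sides of \eqref{eq:cut}. Hence there is a subgraph with exactly $DL$ edges and degrees at most $D$, and we partition it into $D$ matchings.

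If two of the matchings differ in size by at least two, some component of their union is a path with one more edge from the larger one. Exchanging the two matchings along this path decreases the sum of the squares of the sizes. After finitely many exchanges all sizes equal $L$.
\end{proof}

\subsection{The Weyl law}

\begin{theorem}[Weyl law for umbrellas]\label{th:weyl}
For all measurable $\ffi,\psi\geq0$,
\begin{equation}\label{eq:limsup}
\limsup_{R\to\infty}R^{-2d}N(\ffi_R,\psi_R)\leq U(\ffi,\psi).
\end{equation}
Assume in addition that $\ffi,\psi\in L^2(\R^d)$ are lower semicontinuous, that $\norm\ffi_2,\norm\psi_2>1$, and that $\ffi(x),\psi(x)\geq ce^{-b|x|^2}$ for some $b,c>0$. Then $0<U(\ffi,\psi)<\infty$ and
$$
\lim_{R\to\infty}R^{-2d}N(\ffi_R,\psi_R)=U(\ffi,\psi).
$$
\end{theorem}

\begin{proof}[Proof of the upper bound]
Fix $A,B$ of finite measure with $\delta=1-\T_\ffi(A)-\T_\psi(B)>0$. Let $P,Q,\sigma_j$ be associated with the sets $RA$ and $RB$. As in Landau's work \cite{La}, most of the sum \eqref{eq:HS} comes from singular values close to $1$. Indeed, computing with the kernel of $Q$,
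$$
\sum_j\sigma_j^2(1-\sigma_j^2)=\norm{(I-P)QP}_{HS}^2=R^{2d}\int|\widehat{1_B}(u)|^2\,\bigl|A\setminus(A+R^{-2}u)\bigr|\,du,
$$
and this is $o(R^{2d})$ by dominated convergence.

Let $e_1,\ldots,e_N$ be orthonormal and lie under $(\ffi_R,\psi_R)$, so that $\norm{Pe_n}_2^2+\norm{Qe_n}_2^2\geq1+\delta$. Apply Lemma \ref{lem:two} with $s=t=1$, in which case $h(\lambda)=1+\sqrt\lambda$. The numbers $\gamma_j=\sum_n|\scal{e_n,w_j}|^2$ satisfy $\gamma_j\leq1$ and $\sum\gamma_j\leq N$. Since $(1-\sigma_j)^2\leq1-\sigma_j^2$, the Cauchy--Schwarz inequality gives
$$
\delta N\leq\sum_j\sigma_j\gamma_j\leq\sum_j\sigma_j^2+\sum_j\sigma_j(1-\sigma_j)\gamma_j\leq|A||B|R^{2d}+o(R^d)\sqrt N .
$$
Thus $N\leq(|A||B|/\delta+o(1))R^{2d}$, which proves \eqref{eq:limsup}.
\end{proof}

\begin{proof}[Proof of the lower bound]
Write $U=U(\ffi,\psi)$, which is finite since $\ffi,\psi\in L^2$. As both norms exceed $1$, there is $\delta>0$ such that $\T_\ffi(A),\T_\psi(A)\geq1+\delta$ whenever $|A|<\delta$. In particular $U\geq\delta^2$. Fix $0<\kappa<U$. We shall construct at least $\kappa R^{2d}$ orthonormal functions under $(\ffi_R,\psi_R)$ for all large $R$. The symbol $O(R^{-\infty})$ stands for a quantity that is $O(R^{-m})$ for every $m$, uniformly in all indices and variables.

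{\em Step 1: discretization.} By definition, $|A||B|/U+\T_\ffi(A)+\T_\psi(B)\geq1$ for all $A,B$ of finite measure. Distinguishing whether or not $\min(|A|,|B|)<\delta$, we find $\eta>0$ such that
\begin{equation}\label{eq:slack}
|A||B|/\kappa+\T_\ffi(A)+\T_\psi(B)\geq1+3\eta\qquad\hbox{for all such }A,B.
\end{equation}

All cubes below are closed and parallel to the axes. By lower semicontinuity, for small $\eps>0$ there is a step function $\sum y_i1_{Q_i}\leq(1+2\eps)^{-2}\ffi^2$, with finitely many disjoint cubes $Q_i$ and $y_i>0$, at $L^1$ distance less than $\eta/2$ from $\ffi^2$. The same holds for $\psi$. We also require that $(1-\eps)(1+\eta)\geq1+\eps$.

If $L$ is a large integer, each $Q_i$ can be filled, up to a set of small measure, by disjoint cubes of volume $1/(Ly_i)$. In this way we obtain $L$ and two finite families of disjoint cubes $\{I_j\}_{j\in\mathcal I}$, $\{J_k\}_{k\in\mathcal J}$ such that
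$$
\ffi^0=\sum_j(L|I_j|)^{-1/2}1_{I_j},\qquad\psi^0=\sum_k(L|J_k|)^{-1/2}1_{J_k}
$$
satisfy $(1+2\eps)\ffi^0\leq\ffi$ and $\int(\ffi^2-(\ffi^0)^2)<\eta$, and likewise for $\psi$. For $X\subset\mathcal I$ and $Y\subset\mathcal J$ put $A_X=\bigcup_{j\in X}I_j$ and $B_Y=\bigcup_{k\in Y}J_k$. Then $\T_\ffi(A_X)\leq\#(\mathcal I\setminus X)/L+\eta$, and similarly for $\psi$. So \eqref{eq:slack} gives
\begin{equation}\label{eq:disc}
\frac{|A_X||B_Y|}\kappa+\frac{\#(\mathcal I\setminus X)+\#(\mathcal J\setminus Y)}L\geq1+\eta .
\end{equation}
All these objects are now fixed. Let $\rho$ be such that the ball $\{|x|\leq\rho\}$ contains all the cubes.

{\em Step 2: filling the boxes.} Apply Lemma \ref{lem:flat} with $\Lambda^d=R^{2d}|I_j||J_k|$, and then dilate, translate and modulate. For each pair $(j,k)$ this gives an orthonormal set $\mathcal F_{jk}$ of at least $(1-\eps)R^{2d}|I_j||J_k|$ functions $u$, supported in $RI_j$, with
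$$
|u|\leq(1+\eps)|RI_j|^{-1/2},\qquad|\widehat u|\leq(1+\eps)|RJ_k|^{-1/2},
$$
and $\widehat u(\xi)=O((R+|\xi|)^{-m})$ outside $RJ_k$, for every $m$. Functions with different $j$ are orthogonal. Functions with different $k$ have inner product $O(R^{-\infty})$.

{\em Step 3: matching.} Regard each element of $\mathcal F_{jk}$ as an edge between $j$ and $k$, and let $D=\lceil\kappa R^{2d}/L\rceil$. For large $R$ we have $DL\leq(1+\eps)\kappa R^{2d}$, and so
$$\frac{M(X,Y)}{DL}\geq\frac{1-\eps}{1+\eps}\cdot\frac{|A_X||B_Y|}{\kappa}.$$
By \eqref{eq:disc} and the choice of $\eps$, condition \eqref{eq:cut} holds. Lemma \ref{lem:match} provides $D$ disjoint matchings of size $L$. Replace each matching $u_1,\ldots,u_L$ by the functions
$$
L^{-1/2}\sum_{l=1}^Le^{2\pi ilt/L}u_l,\qquad t=1,\ldots,L .
$$
(Unitary mixing of this kind is a familiar device, cf. \cite{B,AP}.) We obtain $N=DL\geq\kappa R^{2d}$ functions $f_n$ with $\scal{f_n,f_{n'}}=\delta_{nn'}+O(R^{-\infty})$. A matching uses each $I_j$ and each $J_k$ at most once. Therefore
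\begin{equation}\label{eq:fn}
|f_n|\leq(1+\eps)\ffi^0_R,\qquad|\widehat{f_n}(\xi)|\leq(1+\eps)\psi^0_R(\xi)+O\bigl((R+|\xi|)^{-m}\bigr).
\end{equation}

{\em Step 4: tails and orthogonality.} Let $\chi$ be the convolution of $e^{-\pi|\xi|^2}$ with the indicator function of $\{|\xi|\leq2\rho R\}$, and define $g_n$ by $\widehat{g_n}=\chi\widehat{f_n}$. We have $0\leq\chi\leq1$, and $1-\chi=O(R^{-\infty})$ for $|\xi|\leq\rho R$. By \eqref{eq:fn}, $\widehat{g_n}-\widehat{f_n}$ is $O(R^{-\infty})$ in $L^1$ and in $L^\infty$. Hence $g_n-f_n$ is $O(R^{-\infty})$ in $L^2$ and in $L^\infty$.

The inverse Fourier transform of $\chi$ is $O(R^de^{-\pi|x|^2})$. Also, $f_n$ is supported in $\{|x|\leq\rho R\}$, and $\norm{f_n}_1=O(R^{d/2})$. It follows that
\begin{equation}\label{eq:tail}
|g_n(x)|+|\widehat{g_n}(x)|=O\bigl(R^{2d}e^{-\pi|x|^2/4}\bigr),\qquad|x|\geq4\rho R .
\end{equation}

Since $N=O(R^{2d})$, the Gram matrix $\Gamma=[\scal{g_n,g_l}]$ is $I+O(R^{-\infty})$ in operator norm, and so is $\Gamma^{-1/2}$. The functions $e_n=\sum_l(\Gamma^{-1/2})_{nl}\,g_l$ are orthonormal. They satisfy \eqref{eq:tail}, and by \eqref{eq:fn}
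$$
|e_n|\leq\frac{1+\eps}{1+2\eps}\,\ffi_R+O(R^{-\infty}),\qquad|\widehat{e_n}|\leq\frac{1+\eps}{1+2\eps}\,\psi_R+O(R^{-\infty}).
$$
Finally, $\ffi_R(x),\psi_R(x)\geq cR^{-d/2}e^{-b|x|^2/R^2}$. For large $R$ this absorbs the error terms when $|x|\leq4\rho R$, and dominates the bound \eqref{eq:tail} when $|x|\geq4\rho R$. Thus $|e_n|\leq\ffi_R$ and $|\widehat{e_n}|\leq\psi_R$.
\end{proof}

Let us comment on the hypotheses. The Gaussian lower bound cannot be replaced by $ce^{-b|x|^p}$ with $p>2$. Indeed, for $\ffi=\psi=Ce^{-|x|^p}$ with $C$ large we have $U>0$, whereas $N(\ffi_R,\psi_R)=0$ for all $R$ by Hardy's theorem \cite{Ha}. If one of the norms is less than $1$, then $N=0$. We do not treat the case where a norm equals $1$.

Note also that the inequality $N\leq U$ is false without the passage to the limit. The examples in Theorem \ref{th:sharp} violate it, because $1-\sin^2\alpha-\sin^2\beta>\cos^2(\alpha+\beta)$.

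\subsection{Power and exponential decay}
Let $v_d$ denote the volume of the unit ball of $\R^d$.

\begin{corollary}\label{cor:power}
Let $p,q>d/2$, $s=\frac d{2p-d}$ and $t=\frac d{2q-d}$. As $C_1,C_2\to\infty$,
$$
N\left(\frac{C_1}{(1+|x|)^p},\frac{C_2}{(1+|\xi|)^q}\right)\sim v_d^{2+s+t}(1+s+t)^{1+s+t}\,C_1^{2s}C_2^{2t}.
$$
In particular, if $d=1$, $p=q>1/2$ and $C_1=C_2=C$, then
$$
N\sim4\left(\frac{2p+1}{2p-1}\right)^{\frac{2p+1}{2p-1}}(2C^2)^{\frac2{2p-1}} .
$$
\end{corollary}

\begin{proof}
Put $\ffi^\delta=(\delta+|x|)^{-p}$, $\psi^\delta=(\delta+|\xi|)^{-q}$, $T=C_1^{2s/d}$ and $\Omega=C_2^{2t/d}$. The two umbrellas are $(\ffi^{1/T})_T$ and $(\psi^{1/\Omega})_\Omega$. The map $f\mapsto f_\lambda$ is unitary and changes $\widehat f$ into $(\widehat f\,)_{1/\lambda}$, so both dilation factors may be replaced by $R=\sqrt{T\Omega}$. Hence, for fixed $\delta>0$ and large $C_1,C_2$,
$$
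N(\ffi^\delta_R,\psi^\delta_R)\leq N\leq N(\ffi^0_R,\psi^0_R),\qquad R^{2d}=C_1^{2s}C_2^{2t}.
$$
By Theorem \ref{th:weyl}, for small $\delta$ all limit points of $N/R^{2d}$ lie between $U(\ffi^\delta,\psi^\delta)$ and $U(\ffi^0,\psi^0)$.

For radially decreasing umbrellas it is enough to use centered balls in \eqref{eq:U}. For small $\delta$ the admissible radii are bounded away from $0$, and so the nearly optimal radii are bounded. On this range the tails converge uniformly as $\delta\to0$. Thus $U(\ffi^\delta,\psi^\delta)\to U(\ffi^0,\psi^0)$.

A centered ball with $\T_{\ffi^0}(A)=x$ has volume $v_d(v_ds/x)^s$. Therefore
$$
U(\ffi^0,\psi^0)=\inf_{x,y>0,\ x+y<1}\frac{v_d^{2+s+t}s^st^t}{x^sy^t(1-x-y)} .
$$
The infimum is attained at $(x,y)=(s,t)/(1+s+t)$, which gives the stated constant.
\end{proof}

For faster decay, short of Gaussian, flatness plays no role and the count is simpler.

\begin{proposition}\label{prop:exp}
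If $d=1$ and $0<p,q<2$, then as $C\to\infty$,
$$N(Ce^{-|x|^p},Ce^{-|\xi|^q})\sim4(\log C)^{1/p+1/q}.$$
\end{proposition}

\begin{proof}
Let $T=(\log C)^{1/p}$, $\Omega=(\log C)^{1/q}$ and $0<\eps<1$. The tails outside $(1+\eps)[-T,T]$ and $(1+\eps)[-\Omega,\Omega]$ tend to $0$, so Theorem \ref{th:sharp} gives the upper bound.

By \cite{SW}, the functions $e^{2\pi i\eta x}e^{-\pi(x-y)^2}$ with $(y,\eta)\in(1+\eps)\Z^2$ form a Riesz sequence. Let $V$ be the span of those with $|y|\leq(1-\eps)T$ and $|\eta|\leq(1-\eps)\Omega$. A unit vector $f\in V$ satisfies
$$|f(x)|\leq O(\sqrt{T\Omega})\exp\bigl(-\pi(|x|-(1-\eps)T)_+^2\bigr).$$
For $|x|\leq(1-\eps/2)T$ the umbrella exceeds a fixed positive power of $C$. For larger $|x|$ the exponential above is at most $e^{-\pi\eps^2x^2/4}$. So $|f|\leq Ce^{-|x|^p}$ for large $C$, and likewise $|\widehat f|\leq Ce^{-|\xi|^q}$. Hence $N\geq\dim V\sim4T\Omega(1-\eps)^2/(1+\eps)^2$.
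\end{proof}

\section{Gaussian umbrellas}\label{sec:gauss}

Let $d=1$ and $\gamma_a(x)=e^{-\pi ax^2}$. For $a\geq1$, Hardy's theorem gives $N(C\gamma_a,C\gamma_a)\leq1$. We therefore fix $0<a<1$. The notation $\lesssim$ hides constants that depend only on $a$.

Functions with this decay were described by Demange \cite{De}, and the sharp decay of their Hermite coefficients was found by Vemuri \cite{V}. Testing them against complex Gaussians is a known way to prove Hardy-type theorems, see e.g. \cite{KOR}. We use it to reduce the problem to the widths of a class of analytic functions. That such widths decay at a rate given by a condenser capacity goes back to Erokhin and Widom, see \cite{W}. The estimates that we need are proved below.

\subsection{Complex Gaussians}
Let $\D$ be the unit disc and $\tau(\zeta)=(1-\zeta)/(1+\zeta)$. For $\zeta\in\D$ and $j=0,1$ put
$$
G^j_\zeta(x)=(1+\zeta)^{-1/2-j}x^je^{-\pi\tau(\zeta)x^2}.
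$$
Gaussian integration gives
\begin{equation}\label{eq:G}
\widehat{G^j_\zeta}=(-i)^jG^j_{-\zeta},\qquad\langle G^j_\zeta,G^j_\eta\rangle=c_j(1-\zeta\bar\eta)^{-1/2-j},
\end{equation}
with $c_j>0$. The $m$th Taylor coefficient of $\zeta\mapsto G^j_\zeta$ is $e^{-\pi x^2}$ times a real polynomial of parity $j$ and degree $2m+j$. By \eqref{eq:G} these coefficients are orthogonal, and their norms can be read off. Thus
\begin{equation}\label{eq:herm}
G^j_\zeta=\sum_{m\geq0}c_{j,m}\zeta^mh_{2m+j},\qquad c_{j,m}^2\asymp(m+1)^{j-1/2},
\end{equation}
where $\{h_n\}$ is the orthonormal Hermite basis and the $c_{j,m}$ are real.

\subsection{A condenser}
The concave function $q(z)=1-|z|^2-a|1+z|^2$ satisfies $q(0)=1-a$, $q(-1)=0$ and
\begin{equation}\label{eq:q}
\Re\tau(z)-a=q(z)/|1+z|^2 .
\end{equation}
The set $D_+=\{q\geq0\}$ is a closed disc in $\overline\D$ that contains $[-1,0]$. Let $D_-=-D_+$ and $K=D_+\cap D_-$. The lens $K$ is convex, contains $0$ in its interior, and lies in $\{|z|^2\leq\frac{1-a}{1+a}\}$. Let
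$$
\omega:\D\setminus K\to\{r<|w|<1\}
$$
be a conformal map which takes the unit circle to itself. This defines $r\in(0,1)$. By reflection, $\omega$ extends conformally across the unit circle.

Consider also the quadrilateral
$$
\mathcal Q_a=\{\tau:\ 0<\Re\tau<a,\ \Im\tau>0,\ |\tau|<1\}.
$$
Its modulus $\mm(a)$ is the infimum of $\int_{\mathcal Q_a}|\nabla v|^2$ over the functions $v$ equal to $0$ on the side $\Re\tau=0$ and to $1$ on the side $\Re\tau=a$.

\begin{lemma}\label{lem:cond}
The following hold.
\begin{enumerate}
\item $\log(1/r)=\pi/(2\mm(a))$, and $\sqrt{1-a^2}/a\leq\mm(a)<1/a$.
\item $|\omega(z)|-r\lesssim\dist(z,K)^{1/2}$ for $z\in\D\setminus K$.
\item If $F$ is holomorphic near $\overline\D$ and has exactly $n$ zeros in $\overline\D$, all in $K$, then $\max_K|F|\geq r^n\min_{\partial\D}|F|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The condenser potential $\log|\omega|/\log r$ has Dirichlet integral $2\pi/\log(1/r)$. The map $\tau$ takes $\D$ to the right half plane and $K$ to $\{\Re\tau\geq a,\ \Re(1/\tau)\geq a\}$. The reflections $\tau\mapsto\bar\tau$ and $\tau\mapsto1/\bar\tau$ preserve this condenser and divide its field into four copies of $\mathcal Q_a$. Hence $2\pi/\log(1/r)=4\mm(a)$. The choice $v=\Re\tau/a$ gives $\mm(a)\leq|\mathcal Q_a|/a^2<1/a$. The lower bound holds because $\mathcal Q_a$ contains the rectangle $(0,a)\times(0,\sqrt{1-a^2})$.

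(2) Let $z_0\in\partial K$ be the point of $K$ nearest to $z$. Let $g$ be the Green function of the complement of the segment $[0,z_0]\subset K$, with pole at infinity. As $|z_0|$ is bounded away from $0$ and $1$, the explicit formula for $g$ shows that $g\gtrsim1$ on $\partial\D$ and $g(z)\lesssim|z-z_0|^{1/2}$. The maximum principle gives $\log(|\omega|/r)\lesssim g$ in $\D\setminus K$.

(3) The function $\log|F\circ\omega^{-1}|$ is harmonic in the annulus. By the argument principle, its mean over $|w|=t$ is a constant plus $n\log t$. Compare the limits as $t\to1$ and $t\to r$.
\end{proof}

\subsection{The Gaussian Umbrella Theorem}

\begin{theorem}\label{th:gauss}
Let $0<a<1$. As $C\to\infty$,
$$
N(C\gamma_a,C\gamma_a)=\frac4\pi\,\mm(a)\log C+O(\log\log C).
$$
\end{theorem}

\begin{proof}
Write $N=N(C\gamma_a,C\gamma_a)$. We show that there is $c_a>0$ such that, for all large $n$,
\begin{equation}\label{eq:goal}
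C\geq c_a^{-1}n^2r^{-n}\ \Rightarrow\ N\geq2n,\qquad\quad C<c_an^{-3}r^{-n}\ \Rightarrow\ N\leq2n .
\end{equation}
This gives $N=2\log C/\log(1/r)+O(\log\log C)$, which is the theorem by Lemma \ref{lem:cond}(1).

{\em Step 1: the lower bound.} Let $K_n=(1-1/n)K$ and $b_\eta(\zeta)=(\zeta-\eta)/(1-\bar\eta\zeta)$. Choose $\zeta_1,\ldots,\zeta_n\in K_n$ so as to maximize $\prod_{k<l}|b_{\zeta_l}(\zeta_k)|$, and put $B_k=\prod_{l\neq k}b_{\zeta_l}$. By maximality, $|B_k(\zeta_k)|=\max_{K_n}|B_k|$. On the circle $|\zeta|=1-1/n$ each factor of $B_k$ has modulus $1-O(1/n)$, so $|B_k|\gtrsim1$ there. Lemma \ref{lem:cond}(3), applied to $F(z)=B_k((1-1/n)z)$, now gives
$$
|B_k(\zeta_k)|\gtrsim r^n .
$$

Write $B_k=\sum\beta_m\zeta^m$. As $B_k$ is a Blaschke product of degree $n-1$, we have $\sum|\beta_m|^2=1$ and $\sum m|\beta_m|^2=n-1$. By \eqref{eq:herm}, the functional
$$
f\mapsto\sum_m\beta_mc_{j,m}^{-1}\scal{f,h_{2m+j}}
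$$
has norm $\lesssim\sqrt n$ on $L^2(\R)$. It maps $G^j_\zeta$ to $B_k(\zeta)$ and $G^{1-j}_\zeta$ to $0$. Hence every $f=\sum_{j,k}\lambda_{j,k}G^j_{\zeta_k}$ satisfies
$$|\lambda_{j,k}|\lesssim\sqrt n\,r^{-n}\norm f_2 .$$
In particular, these functions $f$ form a space $V$ of dimension $2n$.

By concavity, $q(\pm\zeta)\geq(1-a)/n$ on $K_n$. So \eqref{eq:G} and \eqref{eq:q} give $|G^j_\zeta|,|\widehat{G^j_\zeta}|\lesssim\sqrt n\,\gamma_a$ for $\zeta\in K_n$. Every unit vector of $V$ therefore satisfies $|f|,|\widehat f|\lesssim n^2r^{-n}\gamma_a$. Taking an orthonormal basis of $V$ proves the first implication in \eqref{eq:goal}.

{\em Step 2: analytic continuation.} Suppose that $|f|,|\widehat f|\leq M\gamma_a$. For $j=0,1$ and $|z|>1$ put
$$
\Psi_j(z)=\int fG^j_{1/z}\,dx=\sum_{m\geq0}a_{j,m}z^{-m},\qquad a_{j,m}=c_{j,m}\scal{f,h_{2m+j}} .
$$
Since $\tau(1/z)=-\tau(z)$,
$$
\Psi_j(z)=(1+1/z)^{-1/2-j}\int f(x)x^je^{\pi\tau(z)x^2}\,dx .
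$$
By \eqref{eq:q}, and because $[-1,0]\subset D_+$, this formula continues $\Psi_j$ holomorphically to the complement of $D_+$ in the Riemann sphere. For $z\in\overline\D\setminus D_+$ it gives
$$
|\Psi_j(z)|\lesssim M|1+z|^{-1/2-j}\left(\frac{|1+z|^2}{|q(z)|}\right)^{(1+j)/2}\lesssim\frac M{|q(z)|}.
$$

By Parseval's formula and \eqref{eq:G}, $\Psi_j(z)=i^j\int\widehat f\,G^j_{-1/z}\,d\xi$. So $\Psi_j$ also continues to the complement of $D_-$, with the bound $M/|q(-z)|$. The complement of $D_+\cup D_-$ is connected, and the two continuations agree there. Thus $\Psi_j$ is holomorphic outside $K$, and $|\Psi_j|\lesssim M/\Delta$ in $\overline\D\setminus K$, where $\Delta(z)=\max\{-q(z),-q(-z)\}$.

By concavity of $q$, the point $\frac{1-a}{1-a+\Delta(z)}z$ lies in $K$, so $\dist(z,K)\lesssim\Delta(z)$. Together with Lemma \ref{lem:cond}(2), this yields
$$
|\Psi_j(\omega^{-1}(w))|\lesssim M(|w|-r)^{-2},\qquad r<|w|<1 .
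$$
Expand $\Psi_j(\omega^{-1}(w))=\sum_{k\in\Z}b_{j,k}w^k$. Cauchy's estimate on the circle $|w|=r(1+1/k)$ gives, for large $k$,
\begin{equation}\label{eq:laurent}
|b_{j,-k}|\lesssim Mk^2r^k .
\end{equation}

{\em Step 3: the upper bound.} The map $\omega$ is an orientation preserving diffeomorphism of the unit circle, near which $\Psi_j$ is holomorphic. Computing $\frac1{2\pi i}\int_{\partial\D}\overline{\Psi_j}\,d\Psi_j$ in the variable $z$ and then in the variable $w$, we get $-\sum_mm|a_{j,m}|^2=\sum_{k\in\Z}k|b_{j,k}|^2$. Consequently
\begin{equation}\label{eq:area}
\sum_{m\geq1}m|a_{j,m}|^2\leq\sum_{k\geq1}k|b_{j,-k}|^2 .
\end{equation}

Assume that $2n+1$ orthonormal functions lie under $(C\gamma_a,C\gamma_a)$. Their span contains a unit vector $f$ that satisfies the $2n$ linear conditions
$$
a_{j,0}=b_{j,-1}=\cdots=b_{j,-(n-1)}=0,\qquad j=0,1 .
$$
By the Cauchy--Schwarz inequality, Step 2 applies to $f$ with $M=C\sqrt{2n+1}$. Combining \eqref{eq:herm}, \eqref{eq:area} and \eqref{eq:laurent},
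$$
1=\sum_{j,m}\frac{|a_{j,m}|^2}{c_{j,m}^2}\lesssim\sum_{j,m}m|a_{j,m}|^2\lesssim M^2\sum_{k\geq n}k^5r^{2k}\lesssim C^2n^6r^{2n}.
$$
This proves the second implication in \eqref{eq:goal}.
\end{proof}

By Lemma \ref{lem:cond}(1), $a\,\mm(a)\to1$ as $a\to0$. In this limit one recovers the area $\frac4{\pi a}\log C$ of the square on which both umbrellas exceed $1$, as in Proposition \ref{prop:exp}. At the other end, $r^2\leq\frac{1-a}{1+a}$ shows that $\mm(a)\to0$ as $a\to1$, in agreement with Hardy's theorem. We do not know whether the error term in Theorem \ref{th:gauss} can be reduced to $O(1)$.

\end{document}
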